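# Gauge-Invariant Geometrization of Classical Fields (Einstein–Maxwell Equations from One Line Element)

Claude

*Autonomous unpublished manuscript*

**Abstract –** Gravity and electromagnetism are described by a single velocity-dependent line element in four dimensions, as in Noskov's Model of Embedded Spaces. A gauge-invariant interval is constructed for a general line element. It requires four velocity derivatives, and three do not suffice. We consider *all* covariant, gauge-invariant actions with at most two space-time derivatives, varied with respect to arbitrary anisotropic perturbations. For the conformal (Randers) metric, each gives exactly the field equations of a Lagrangian of Einstein–Maxwell form. An explicit action realizes any cosmological constant and any nonzero charge-to-mass ratio, with no weak-field approximation. With more derivatives, every polynomial theory of a metric and a Maxwell field is geometrized exactly. For the explicit action, and charge-to-mass ratios above a gravitational threshold, the conformal form follows from the field equation in perturbation theory: a solution polynomial in the velocity that has this form on one open set has it everywhere.

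## 1. INTRODUCTION

Randers [2] observed that the world lines of a charge are geodesics of a velocity-dependent line element. This geometrizes the equation of motion. The harder problem is to make that line element the only variable of an action that yields the field equations.

Noskov's Model of Embedded Spaces [1] approaches the problem with a metric $g_{ik}(x,u)$ and obtains Einstein-type and Maxwell-type equations. For a conformal metric the latter reduce to Maxwell's equations. The reduction holds to first order in the potential, and it requires a relation between mass and field and a particular cosmological term. Two tasks are left open in [1]: to find the gauge structure, and to derive the equations by varying the anisotropic field itself.

Voicu [3] obtained the Einstein–Maxwell Lagrangian from the curvature of the Lorentz-force connection; see also Rajeev [4]. There the metric and the potential are given separately, and only they are varied. The action of Finsler gravity [5, 6] allows general line elements but is not gauge invariant. Its Berwald–Randers solutions have a parallel potential, hence no Maxwell field [7]. The recent papers [8, 9] construct modified field equations for prescribed line elements.

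The closest result is that of Pfeifer and Relancio [10]. They construct an action for a Hamiltonian on the cotangent bundle. When the Hamiltonian of a charged particle is inserted, its field equation splits into the Einstein–Maxwell system. A Hamiltonian is a function of eight variables and supplies a time parameter along trajectories. A line element depends on only seven, and once gauge invariance is required its length can no longer serve as that parameter.

We construct the missing parameter in Section 2. Section 3 then goes beyond [1, 3, 10] in three respects.

1. The Einstein–Maxwell form is proved for every gauge-invariant two-derivative action of a line element, and the bound of two derivatives is sharp (Theorem 1).
2. Every polynomial higher-derivative or nonlinear theory of the two fields is also geometrized exactly (Theorem 2).
3. The conformal form is derived, rather than inserted, for a class of perturbative solutions (Theorem 3).

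The speed of light is 1, the signature is $(+,-,-,-)$, $k_N$ is Newton's constant, and the curvature conventions are those of [17].

## 2. THE LINE ELEMENT AND ITS GAUGE STRUCTURE

### 2.1. Geodesics (Equation of Motion)

Our only field is the line element $L(x,y)=\sqrt{g_{ik}y^iy^k}$, where $y=\dot x$. It is homogeneous of degree one in $y$. Write $\partial_i=\partial/\partial x^i$, $\dot\partial_i=\partial/\partial y^i$, $L_i=\dot\partial_iL$ and $L_{ik}=\dot\partial_i\dot\partial_kL$, and similarly for other functions of degree one.

We assume that $L$ is smooth on an open cone of directions, connected at each point, and that $L_{ik}$ is negative definite on $T_xM/\mathbb Ry$. Positivity of $L$ is never used. The geodesics satisfy

$$L_{ik}\ddot x^k+y^k\partial_kL_i-\partial_iL=0. \tag{1}$$

Suppose two line elements give the same left-hand side. The coefficient of $\ddot x$ shows that their difference is linear in $y$. The remaining terms show that this one-form is closed. By this classical argument, the gauge transformations are locally

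$$L\to L+y^i\partial_i\chi(x). \tag{2}$$

In particular, the gauge function cannot depend on the velocity.

Let $a_{ik}(x)$ be a Lorentzian metric, $\alpha=\sqrt{a_{ik}y^iy^k}$ and $u=y/\alpha$. The conformal metric of [1] is

$$g_{ik}=(1+b_lu^l)^2a_{ik},\qquad L=\alpha+b_iy^i,\qquad b_i=\beta A_i. \tag{3}$$

Here $\beta$ is a constant charge-to-mass ratio. We call (3) a *Randers* line element. Normalizing $u$ with $g_{ik}$, as in [1], would alter it only at second order in $A_i$. For (3), Eq. (1) is the Lorentz equation

$$u^k\nabla_ku_i=e_i,\qquad e_i=f_{ik}u^k,\qquad f_{ik}=\partial_ib_k-\partial_kb_i=\beta F_{ik}. \tag{4}$$

### 2.2. The Invariant Interval

Since $L$ changes under (2), it cannot measure proper time. Its Hessian does not change.

The adjugate matrix of $-L_{ik}$ has the form $\omega\,y^iy^k$, where $\omega>0$ is homogeneous of degree $-5$. For a function $\phi$ of degree one, let $\operatorname{tr}\phi''$ be the trace of $\phi_{ik}$ relative to $L_{ik}$ on $T_xM/\mathbb Ry$. Define

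$$\rho=\omega^{-1/5},\qquad \tau=\frac{3\rho}{\operatorname{tr}\rho''}. \tag{5}$$

A coordinate change multiplies $\rho$ by a function of $x$, which cancels in $\tau$. Thus $\tau$ is a gauge-invariant scalar of degree one in $y$, and $\tau[cL]=c\,\tau[L]$ for constant $c>0$. For (3) we have $\omega=|\det a|\,\alpha^{-5}$, and therefore $\tau=\alpha$.

Call $L$ *regular* if $\tau>0$ and $\tau_{ik}$ is negative definite on $T_xM/\mathbb Ry$. This is an open condition, satisfied by (3). Every regular line element splits canonically:

$$L=\sqrt{\hat g_{ik}y^iy^k}+B_iy^i,\qquad \hat g_{ik}=\tfrac12\dot\partial_i\dot\partial_k\tau^2,\qquad B_i=\dot\partial_i(L-\tau). \tag{6}$$

Under (2), $\hat g_{ik}$ is invariant and $B_i\to B_i+\partial_i\chi$. For (3) they equal $a_{ik}$ and $b_i$.

**Explanation.**

1. Up to signs, $\rho_i$ is the Blaschke normal of the mass shell $\{L_i(x,y)\}\subset T_x^*M$, and $\frac13\operatorname{tr}\rho''$ is its affine mean curvature [11]. Affine geometry was applied to Finsler space-times by Minguzzi [12]. Parametrization by $\rho$ needs a chosen volume form, as for Shen's projective spray [13]. The denominator in (5) removes that choice.

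2. Formula (5) uses four velocity derivatives of $L$. *No covariant, gauge-invariant interval that is nonzero in Minkowski space uses only three.* Indeed, near $y=(1,\mathbf 0)$,
$$\alpha=y^0-\mathbf y^2/2y^0+O(|\mathbf y|^4).$$
The linear map $(y^0,\mathbf y)\mapsto(c^2y^0,c\mathbf y)$ changes this expansion through third order only by the gauge term $(c^2-1)y^0$. It also multiplies the vector $(1,\mathbf 0)$ by $c^2$. The interval of that vector would therefore equal $c^2$ times itself. □

We need the variation of $\tau$ at (3). Let $\delta L=\alpha p(x,u)$, and let $\Delta$ be the Laplacian of the unit hyperboloid $H_x$. Then
$$\operatorname{tr}(\alpha p)''=\alpha a^{ik}(\alpha p)_{ik}=Sp,\qquad S=3-\Delta.$$
Hence $\delta\ln\omega=Sp$ and $\delta\ln\rho=-Sp/5$. Also $\delta\ln\operatorname{tr}\rho''=\frac13S(\delta\ln\rho-p)$. Subtracting gives

$$\delta\tau=\alpha Pp,\qquad P=\tfrac1{15}(\Delta-3)(\Delta-5). \tag{7}$$

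The gauge-invariant scalar $Z=\operatorname{tr}\tau''-3$ vanishes for (3), and

$$\delta Z=S(P-1)p=-\tfrac1{15}\Delta(\Delta-3)(\Delta-8)\,p. \tag{8}$$

### 2.3. Curvature

Parametrize the geodesics of $L$ by $\tau$. They then satisfy $\ddot x^i+2G^i(x,\dot x)=0$. The trace of their deviation operator is [13]

$$\mathrm{Ric}=2\partial_iG^i-y^k\partial_k\dot\partial_iG^i+2G^k\dot\partial_k\dot\partial_iG^i-\dot\partial_kG^i\,\dot\partial_iG^k. \tag{9}$$

On the seven-dimensional bundle of directions, define the gauge-invariant curvature and volume

$$K[L,\tau]=\mathrm{Ric}/\tau^2,\qquad d\Sigma[L,\tau]=\tau\,\omega\,d^4x\;\iota_yd^4y. \tag{10}$$

Here $\iota_y$ denotes contraction with $y$.

For (3), $d\Sigma$ is $\sqrt{-a}\,d^4x$ times the volume element of $H_x$. By (4), $G^i$ is the Levi-Civita term plus $-\frac12\alpha f^i{}_ky^k$. On $H_x$ the $y^k$-derivative of this addition is $-\frac12(e^iu_k+f^i{}_k)$, which is traceless. Substitution in (9) gives the known expression (cf. [3])

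$$K=R_{ik}u^iu^k-u^k\nabla^if_{ik}+\tfrac12e_ie^i+\tfrac14f^2,\qquad f^2=f_{ik}f^{ik}. \tag{11}$$

## 3. FIELD EQUATIONS

### 3.1. The System Action

A Lagrangian $\mathcal L[L]$ is a density on the bundle of directions. We call it *admissible* if the following conditions hold.

- It depends smoothly on finitely many derivatives of $L$, on an open set of jets containing all Randers jets.
- It is covariant under all coordinate changes and invariant under (2).
- It is a finite sum of terms with $\mathcal L[cL]=c^{4-w}\mathcal L[L]$, for integers $w\ge0$.

The *weight* $w$ counts space-time derivatives. The number of velocity derivatives is unrestricted.

The field equation is $E=0$, where

$$\delta\int\mathcal L=\int E\,\frac{\delta L}{\tau}\,d\Sigma \tag{12}$$

for **all** variations with compact support in the bundle of directions. No form is imposed on $\delta L$.

Our explicit example, with weights 0 and 2, is

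$$\mathcal L_\theta=\theta\,(K\,d\Sigma)[L,\tau]+(1-\theta)\,(K\,d\Sigma)[\tau,\tau]+\tfrac12\Lambda\,d\Sigma[L,\tau],\qquad \theta=\frac{2k_N}{3\beta^2}. \tag{13}$$

Throughout, $\tau$ is the function (5) of $L$. In the second term it is also used as the line element. The value $\theta=1$ is the coupling found in [3]. The ratio $\beta=\pm\sqrt{k_N}$ of [1] corresponds to $\theta=2/3$.

### 3.2. The Equations of Gravity and Electricity

Every polynomial in $u$ on $H_x$ is a unique sum of *harmonics* $Y_\ell$. These are contractions of $u$ with traceless symmetric tensors of rank $\ell$, and they satisfy $\Delta Y_\ell=\ell(\ell+2)Y_\ell$. Define the average $\langle\,\cdot\,\rangle$ to be the component $Y_0$. It replaces the divergent integral over $H_x$.

Appendix A shows that, for (3), both $\mathcal L/d\Sigma$ and $E$ are polynomials in $u$. Put $W=\langle\mathcal L/d\Sigma\rangle$, an ordinary Lagrangian for $(a,b)$, and write

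$$\delta\int W\sqrt{-a}\,d^4x=\int\left(\tfrac12\mathcal E^{ik}\delta a_{ik}+\mathcal E^i\delta b_i\right)\sqrt{-a}\,d^4x. \tag{14}$$

The same appendix proves the *reduction formula*

$$E=12\,\mathcal E_{ik}u^iu^k-2\,\mathcal E^i{}_i+4\,\mathcal E_iu^i+\sum_{\ell\ge3}E_\ell, \tag{15}$$

where the $E_\ell$ are the higher harmonics of $E$. The first three terms vanish together exactly when $\mathcal E^{ik}=0$ and $\mathcal E^i=0$. The higher harmonics are the additional conditions produced by anisotropic variations.

**Theorem 1.** *Let $\mathcal L$ be any admissible Lagrangian with weights at most two. Then $W=c_0+c_1R+c_2f^2$, with constant coefficients. A Randers line element satisfies the full equation $E=0$ if and only if $(a,b)$ satisfies the field equations of $W$. For (13),*

$$E=-6R_{ik}u^iu^k+2R+2\Lambda-6\theta\,u^k\nabla^if_{ik}-18\theta\left(e_ie^i-\tfrac14f^2\right), \tag{16}$$

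*and $E=0$ is equivalent to the Einstein–Maxwell equations*

$$R_{ik}-\tfrac12Ra_{ik}-\Lambda a_{ik}=2k_N\left(-F_{il}F_k{}^l+\tfrac14a_{ik}F_{lm}F^{lm}\right),\qquad \nabla^iF_{ik}=0. \tag{17}$$

**Proof.** By Appendix A, $E$ and $\mathcal L/d\Sigma$ are combinations of complete contractions with at most two derivatives of $(a,b)$. The only contraction with one derivative is $f_{ik}u^iu^k=0$. Those with two derivatives come from $R_{iklm}$, $\nabla_lf_{ik}$ and $f_{ik}f_{lm}$. Antisymmetry leaves the list

$$1,\quad R,\quad R_{ik}u^iu^k,\quad u^k\nabla^if_{ik},\quad f^2,\quad e_ie^i.$$

Each entry has degree at most two in $u$. Hence $E_\ell=0$ for $\ell\ge3$, and (15) gives the equivalence. Averaging the list gives the form of $W$.

For (13), use (11) and $\langle u^iu^k\rangle=a^{ik}/4$ to obtain

$$W=\tfrac14\left(R+2\Lambda+\tfrac32\theta f^2\right)=\tfrac14\left(R+2\Lambda+k_NF_{ik}F^{ik}\right).$$

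Its variational derivatives are

$$2\mathcal E_{ik}=-R_{ik}+\tfrac12Ra_{ik}+\Lambda a_{ik}+3\theta\left(-f_{il}f_k{}^l+\tfrac14a_{ik}f^2\right),\qquad \mathcal E_k=-\tfrac32\theta\,\nabla^if_{ik}.$$

These give (16) and (17). □

**Remark.** Weight two cannot be raised to three. Add to (13) a term of weight three equal to $Z$ times an extension of $u^lu^iu^k\nabla_lR_{ik}$ to general $L$, constructed as in Section 3.4. This leaves $W$ unchanged. By (8), it adds the condition that $R_{ik}\dot x^i\dot x^k$ be constant along null geodesics. The Reissner–Nordström solution violates that condition, since on its nonradial null geodesics this quantity is a nonzero multiple of $r^{-6}$.

### 3.3. Charged Matter

Describe dust by a given timelike conserved vector density $J^i(x)$. Introduce a phase $\varphi(x)$ that transforms as $\varphi\to\varphi+\chi$, and add to (13) the gauge-invariant term

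$$\mathcal L_m=4\pi k_N\left[\sqrt{\hat g_{ik}J^iJ^k}+J^i(B_i-\partial_i\varphi)\right]\frac{d\Sigma}{\sqrt{-\hat g}}. \tag{18}$$

At (3), write $J^i=\sqrt{-a}\,\mu v^i$ with $v_iv^i=1$. The variation of $\mathcal L_m$ with respect to $L$ is $4\pi k_N\,d\Sigma$ times

$$\tfrac12\mu v^iv^k\delta\hat g_{ik}+\mu v^i\delta B_i+\mu\left[1+v^i(b_i-\partial_i\varphi)\right]\delta\ln\frac{d\Sigma}{\sqrt{-\hat g}}.$$

By (6) and (7), each of the three variations is a Lorentz-covariant operator along $H_x$, with polynomial coefficients, applied to $p$. The contribution to $E$ is therefore covariant and linear in a symmetric tensor, a vector and a scalar. Such an expression has degree at most two in $u$.

The proof of (15) applies unchanged. It adds $8\pi k_N\mu v_iv_k$ to the right-hand side of the first equation (17), and turns the second into

$$\nabla^iF_{ik}=4\pi\beta\mu v_k.$$

The contracted Bianchi identity then gives (4) for $v$ wherever $\mu\ne0$. Thus the sources move along geodesics of $L$.

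### 3.4. Nonlinear Electrodynamics

The question whether geometrization leads to nonlinear electrodynamics is raised in [1]. For Randers line elements at weight two, Theorem 1 says that it does not. At higher weight every polynomial theory occurs.

**Theorem 2.** *Let $W$ be any linear combination of complete contractions of $R_{iklm}$, $f_{ik}$ and their covariant derivatives. There is an admissible Lagrangian whose Randers solutions are exactly the solutions of the field equations of $W$.*

**Proof.** Extend contractions to general regular $L$ by the following replacements:

- $a_{ik}$ by $\hat g_{ik}$, and $u$ by $y/\tau$;
- $\nabla$ by the horizontal derivative $\hat\nabla$ of the Chern connection of $\tau$;
- $R_{iklm}$ by the horizontal curvature of that connection;
- $f_{ik}$ by $\hat\nabla_iB_k-\hat\nabla_kB_i$.

The last tensor is gauge invariant because the connection is symmetric. Denote the extension by a hat.

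Then $\hat W\,d\Sigma$ is admissible and has average $W$. Its field equation may contain finitely many harmonics $E_\ell$ with $\ell\ge3$. By Appendix A these are again combinations of contractions, so they can be extended in the same way. With $\lambda_\ell=\ell(\ell+2)$, set

$$\mathcal L=\left[\hat W+15\,Z\sum_{\ell\ge3}\frac{\hat E_\ell}{\lambda_\ell(\lambda_\ell-3)(\lambda_\ell-8)}\right]d\Sigma. \tag{19}$$

The denominators are nonzero. Since $Z=0$ at (3), the new term leaves $W$ unchanged, and only $\delta Z$ contributes to its variation. By (8) and integration by parts, it adds $-\sum_{\ell\ge3}E_\ell$ to $E$. Only the first three terms of (15) remain. □

### 3.5. The Conformal Form as a Consequence

So far the line element has been assumed to be of the form (3). We now allow perturbations by tensor fields of arbitrarily high rank, as in the higher-spin expansion of [16].

**Theorem 3.** *Let $M$ be connected and $\beta^2\ge2k_N/3$, so that $0<\theta\le1$. Let $L_0$ be a Randers solution for (13), and let*

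$$L_\varepsilon=L_0+\alpha\sum_{j\ge1}\varepsilon^jp_j(x,u)$$

*be a formal solution. Assume that each $p_j$ is a polynomial in $u$, of finite degree and with smooth coefficients.*

*If $L_\varepsilon$ is a Randers series over some nonempty open subset of $M$, then it is a Randers series on all of $M$, and it satisfies (17) to every order.*

*For the Minkowski background, with $\Lambda=0$, the condition on an open subset can be replaced by decay: the harmonic coefficients of each $p_j$ tend to zero along every past-directed null ray.*

**Proof.** Suppose inductively that

$$L_\varepsilon=L^R_\varepsilon+\varepsilon^j\alpha r+O(\varepsilon^{j+1}),$$

where $L^R_\varepsilon$ is Randers. Then $r$ is a polynomial in $u$. Let $\mathcal A$ be the linearization of $E$ at $L_0$. The field equation gives

$$E[L^R_\varepsilon]+\varepsilon^j\mathcal Ar=O(\varepsilon^{j+1}).$$

Consequently the tensors $\mathcal E^{ik}$ and $\mathcal E^i$ of $L^R_\varepsilon$ are $O(\varepsilon^j)$. By Theorem 1, $\mathcal Ar$ has degree at most two.

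Suppose that the highest harmonic $Y$ of $r$ has degree $\ell\ge3$. By Appendix A, $\mathcal AY$ is a sum of contractions of $u$ with the tensors

$$Y,\quad\nabla\nabla Y,\quad f\nabla Y,\quad(\nabla f)Y,\quad ffY,\quad R_{iklm}Y.$$

By antisymmetry, none contains more than $\ell+2$ factors of $u$. Exactly three contain that many, and their contribution is

$$C\,u^iu^k\nabla_i\nabla_kY+\left(C'R_{ik}u^iu^k+C''e_ie^i\right)Y. \tag{20}$$

The constants depend only on $\ell$ and $\theta$. Lower harmonics of $r$ contribute at most $\ell+1$ factors. Appendix B shows that, with $m=\ell+2$,

$$C=\frac{(m^2-9)(m^2-16)}{450}\Big[3\theta(m^4-9m^2+50)+(1-\theta)(m^2-1)(m^2-6)(m^4-14m^2+25)\Big]. \tag{21}$$

This vanishes for $\ell=1,2$, the photon and the graviton. It is positive for every $\ell\ge3$.

Since $\mathcal Ar$ has no harmonic of degree $\ell+2$, the homogeneous polynomial (20) is divisible by $a_{ik}u^iu^k$. It therefore vanishes on null vectors. Along every affinely parametrized null geodesic, $Y(\dot x)$ thus satisfies a homogeneous linear ordinary differential equation of second order, with leading coefficient $C\ne0$.

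Let $O$ be the interior of the zero set of the tensor $Y$. It is nonempty, because two Randers series that agree below order $j$ differ at order $j$ by a polynomial of degree at most two.

Suppose a null geodesic joins $x$ to $O$. At each point near $x$, an open set of null directions then leads to $O$. The differential equation makes $Y$ vanish in those directions. The null cone is irreducible, so $Y$ is divisible by its defining quadratic form. Being traceless, $Y$ is zero. Hence $x\in O$. Any two points of $M$ are joined by a broken null geodesic, so $O=M$, a contradiction.

On the Minkowski background the differential equation says that $Y(\dot x)$ is affine along null lines. The coefficients of $r$ are polynomials, without constant term, in those of $p_1,\dots,p_j$, so they decay. Again $Y=0$.

Thus $r$ has degree at most two. It can be written as $\frac12\delta a_{ik}u^iu^k+\delta b_iu^i$ and absorbed into $L^R_\varepsilon$. This completes the induction, and Theorem 1 gives (17). □

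**Remark.** Some hypothesis such as the open-set or decay condition is necessary. For $\Lambda=0$, every regular $x$-independent line element solves $E=0$. In that case $G^i=0$, and the first variation of (13) is a total $x$-derivative.

## 4. CONCLUSION

One four-dimensional line element suffices for an exact variational description of gravity and electromagnetism. Gauge invariance replaces its length by the interval (5). For the conformal metric, it also forces the Einstein–Maxwell form of every two-derivative action. The linear approximation, the mass–field relation and the special cosmological term of [1] are all unnecessary. Since $\tau=\alpha$ for that metric, this interval gives no frequency shift proportional to the electric potential.

Theorems 1 and 2 are nonperturbative. Theorem 3 concerns formal series polynomial in the velocity. It shows that within this class the higher anisotropic harmonics cannot be excited locally. We have not classified the general non-Randers solutions or studied their initial-value problem. As with any Randers line element, the geodesics describe one value of the charge-to-mass ratio.

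## Appendix A

### POLYNOMIAL STRUCTURE AND THE REDUCTION FORMULA

**1. Polynomiality.** We use the standard scaling argument of invariant theory [14]. Let a tensor $T$ depend smoothly, covariantly and gauge-invariantly on $u$ and a finite jet of $(a,b)$. Suppose its orthonormal components are multiplied by $c^{-w}$ under $L\to cL$.

Choose normal coordinates with $u=\partial_0$, and the gauge $x^ib_i=0$. The Taylor coefficients of $a_{ik}-\eta_{ik}$ and $b_i$ range over a vector space. They are polynomials in the curvature, the field $f$ and their covariant derivatives. Under $L\to cL$, those of order $j\ge1$ are multiplied by $c^{-j}$. Letting $c\to\infty$ in Taylor's formula shows that $T$ is a polynomial of weight $w$ in these coefficients.

The remaining coordinate freedom is $O(3)$. By Weyl's theorem, its invariant tensors are generated by the spatial metric and $u$. Hence $T$ is a linear combination of contractions of $u$, $a$, $\nabla^jR_{iklm}$ and $\nabla^jf_{ik}$, each with $w$ derivatives of $(a,b)$.

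This applies to $\mathcal L/d\Sigma$ and $E$. It also applies to the coefficients of the linearizations of $\mathcal L$ and $E$, written as

$$\sum T^{IJ}\nabla_I\bar\nabla_Jp.$$

Here $\nabla$ transports $u$ in parallel, and $\bar\nabla$ is the covariant derivative on $H_x$. Symmetrizing each group of derivatives makes the coefficients unique. The coefficient $T^{IJ}$ has weight $w-|I|$.

**2. The average of a divergence is zero.** A polynomial vector field tangent to $H_x$ can be written as

$$V^i\dot\partial_i=V^iu^k(u_k\dot\partial_i-u_i\dot\partial_k).$$

Its divergence is therefore a sum of Lorentz generators applied to polynomials. The generators preserve each harmonic space and annihilate constants. Thus $\langle\operatorname{div}_HV\rangle=0$.

It follows that $\Delta$ is symmetric for this average, so harmonics of different degrees are orthogonal. Lorentz invariance gives zero odd moments and

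$$\langle u^iu^k\rangle=\tfrac14a^{ik},\qquad \langle u^iu^ku^lu^m\rangle=\tfrac1{24}\left(a^{ik}a^{lm}+a^{il}a^{km}+a^{im}a^{kl}\right). \tag{A.1}$$

**3. Proof of (15).** The argument is an algebraic counterpart of symmetric criticality [15]. Vary $(a,b)$, so that $p=\frac12\delta a_{ik}u^iu^k+\delta b_iu^i$. Integration by parts gives the pointwise identity

$$\delta\mathcal L=\left(Ep+\nabla_iV^i+\operatorname{div}_HV'\right)d\Sigma.$$

By item 1, $V$ and $V'$ are polynomial in $u$. Averaging gives

$$\langle\delta\mathcal L/d\Sigma\rangle=\langle Ep\rangle+\nabla_i\langle V^i\rangle. \tag{A.2}$$

The hyperboloid moves when $a$ varies. Identify it with the original one by the linear map $1+\frac12a^{-1}\delta a$. This changes $\delta\mathcal L$ by a Lie derivative along the fibre, which is the divergence of a polynomial field and has zero average. After the identification, both the fibre volume and the average are fixed.

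The left-hand side of (A.2) is therefore $\delta(W\sqrt{-a})/\sqrt{-a}$. Comparing with (14) yields

$$\langle Eu^iu^k\rangle=\mathcal E^{ik},\qquad \langle Eu^i\rangle=\mathcal E^i.$$

By (A.1), these moments determine the harmonics of degree at most two, and they give (15). □

## Appendix B

### THE SECOND VARIATION

The constant $C$ in (20) does not depend on the background, so we compute it in Minkowski space. First treat $L=\alpha(1+p)$ and $\tau=\alpha(1+q)$ as independent, with $p$ and $q$ compactly supported. Put $D=y^i\partial_i$ and $s=Sp$.

To first order, Eq. (1) and the constancy of $\tau$ along trajectories give

$$2G^i=\alpha X^i+(Dq)y^i,\qquad X_i=(D\dot\partial_i-\partial_i)(\alpha p).$$

Here $y^iX_i=0$ and $\dot\partial_iX^i=Ds/\alpha$. Consequently

$$\nu:=\dot\partial_iG^i=\tfrac12D(s+5q),\qquad \gamma:=y_iG^i=\tfrac12\alpha^2Dq.$$

The density multiplying $\mathrm{Ric}$ in $K\,d\Sigma$ is $\omega/\tau=\alpha^{-6}(1+s-q+\cdots)$. Terms linear in $G$, multiplied by $\alpha^{-6}$, are total $x$-derivatives. Thus the background is stationary, and second-order corrections to $G$ or $\tau$ do not contribute. The quadratic action, integrated over $\alpha=1$, is

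$$I_2=\int\left[(s-q)(2\partial_iG^i-D\nu)+2G^k\dot\partial_k\nu-\dot\partial_kG^i\,\dot\partial_iG^k\right].$$

We have $\int\dot\partial_iV^i\,\iota_yd^4y=0$ whenever $V$ is homogeneous of degree $-3$ and compactly supported in direction. Restore the powers of $\alpha$ and apply this rule. With $\simeq$ denoting equality after integration,

$$-\dot\partial_kG^i\,\dot\partial_iG^k\simeq G^k\dot\partial_k\nu-6G^k\dot\partial_k\gamma+6G_kG^k,$$

$$G^k\dot\partial_k\nu\simeq-\nu^2+6\nu\gamma,\qquad G^k\dot\partial_k\gamma\simeq-\nu\gamma+8\gamma^2.$$

The last two terms of $I_2$ therefore become $6G_kG^k-3(\nu-4\gamma)^2$.

Define $Up=\partial^iX_i$. The same rule gives

$$X_i[p']X^i[p]\simeq p'\,(2U+D^2S)\,p. \tag{B.1}$$

Substituting and collecting terms,

$$I_2=\int\left[(s+3p-q)\,Up+\left(\tfrac32p+\tfrac14s+\tfrac12q\right)D^2s+\tfrac34\,qD^2q\right].$$

Now set $q=Qp$, with $Q$ a polynomial in $\Delta$. The linearized field operator is

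$$(S+3-Q)U+\left(\tfrac32+\tfrac14S+\tfrac12Q\right)D^2S+\tfrac34QD^2Q+\text{adjoint}. \tag{B.2}$$

Apply it to a harmonic $Y$ of degree $\ell=m-2$, keeping only the harmonic of degree $m$. A factor $Q$ to the right of $D^2$ contributes $Q_-=Q(m^2-2m)$. A factor to the left contributes $Q_+=Q(m^2+2m)$. In particular,

$$S_\pm=-(m\pm3)(m\mp1),\qquad P_\pm=\tfrac1{15}(m^2\pm2m-3)(m^2\pm2m-5).$$

Writing $\alpha p=\alpha^{1-\ell}Y(y)$ shows that $U$ contributes $(3-m)D^2Y$. The symmetry of (B.1) gives $U^*=U+\frac12(D^2S-SD^2)$, so $U^*$ contributes $(3+m)D^2Y$. The coefficient of $D^2Y$ in (B.2) is therefore

$$h(Q)=\tfrac12(m^2-9)(m^2-11)-\tfrac12(m-1)(m-3)Q_+-\tfrac12(m+1)(m+3)Q_-+\tfrac32Q_+Q_-.$$

The two cases needed are

$$h(1)=\tfrac12(m^2-16)(m^2-6),\qquad h(P)=\tfrac1{150}(m^2-9)(m^2-16)(m^4-9m^2+50).$$

By (7), the first term of (13) has $Q=P$. In the second term both arguments vary by $\alpha Pp$. Hence

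$$C=\theta\,h(P)+(1-\theta)P_+P_-\,h(1),$$

which is (21). □

As a check, $\ell=0$ gives $C=12$ for every $\theta$. This agrees with (16): under $a_{ik}\to(1+2p)a_{ik}$, the leading variation of $R_{ik}u^iu^k$ is $-2D^2p$.

The choice $Q=1$ is the usual Finsler action [5, 6]. Its coefficient $h(1)$ is nonzero at $\ell=1$, so a generic pure-gauge potential fails even its linearized field equation.
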